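# THE MAXIMUM INVARIANT LIKELIHOOD ESTIMATOR IN DYNAMIC PANELS OF ANY SHAPE AND WITH ANY ROOT

Claude

*Autonomous unpublished manuscript*

This paper determines exactly when the maximum invariant likelihood estimator (MILE) of [*Ann. Statist.* **37** (2009) 3660–3696] is asymptotically normal for the autoregressive coefficient of a panel with fixed effects. The number of individuals $N$, the number of periods $T$, the root and the effects may vary arbitrarily. Normality holds if and only if one explicit ratio tends to zero. Whenever it holds, MILE is locally asymptotically minimax among all estimators, invariant or not.

Without any condition, MILE attains the optimal rate at every parameter point and for every panel shape. The global minimax rate is $(NT)^{-1/2}+N^{-1/4}T^{-1}$. We also find all limit laws as $N\to\infty$, and extend the normal limit to errors with four moments.

**1. Introduction.** An autoregression with one intercept per individual is a leading example of the incidental parameter problem of [16]. Moreira [15] reduces the $N$ intercepts to their standardized mean square $\lambda$ by orthogonal invariance, and maximizes the resulting Wishart likelihood. His Theorems 5.3 and 5.4 show that this estimator, MILE, is asymptotically normal in two situations: $N\to\infty$ with $T$ fixed, and $N\ge T\to\infty$ with a fixed root $|\rho|<1$. Both results require a compact parameter space and a fixed $\lambda>0$. In the first situation MILE is efficient among regular invariant estimators, and in the second it attains the bound of [8]. Barbosa and Moreira [5] correct misprints in the information matrix and treat nonzero initial values.

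More is known about the closely related transformed likelihood [11] and random effects likelihoods. Stable roots with large $N$ and $T$ are covered by [2] and [4], and unit or nearly unit roots by [12] and [17]. For fixed $T$, the information can be singular at $\rho=1$, and the rate then falls to $N^{-1/4}$; see [1] and [13], which build on [18]. Kruiniger [14] obtains local limits and uniformly valid score tests, also for fixed $T$. Bun, Carree and Juodis [6] study multiple modes and the nonnegativity of the variance of the effects. Outside the likelihood framework, [10] obtain normal limits for many panel shapes by differencing.

Several of these papers allow heteroskedasticity or interactive effects, which we do not. Each of the likelihood results, however, concerns a particular asymptotic regime. One would like to say that MILE is normal and efficient whenever $NT\to\infty$, whatever the parameters. That statement is false, and we find the exact set of sequences on which it is true. To our knowledge, no necessary and sufficient condition of this kind, and no optimal rate valid for all $(N,T,\rho,\lambda)$, is available for any of these estimators.

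Two facts make a uniform treatment possible. First, the Bessel function can be removed from the profile likelihood with a controlled error for every $N$. Second, time reversal equates the norms of two blocks of the lag matrix. Together with $\lambda\ge0$, this yields an identification inequality whose constants do not depend on $T$, $\rho$ or $\lambda$.

Section 2 derives the profile likelihood. Section 3 gives the optimal rate. Section 4 characterizes asymptotic normality and finds the other limits. Section 5 treats efficiency and confidence sets, and Section 6 has closing remarks. All proofs are in the Appendix.

**2. The model and the invariant likelihood.** Let

$$y_{it}=\rho y_{i,t-1}+\eta_i+\sigma u_{it},\qquad y_{i0}=0,\qquad i\le N,\quad t\le T,$$

where $\rho\in\mathbb R$, $\sigma>0$ and $\eta\in\mathbb R^N$ are unknown constants. The $u_{it}$ are i.i.d. $N(0,1)$, except in Theorem 4.3. We assume throughout that $N(T-1)\ge2$, and write

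$$k=T-1,\qquad \lambda=\frac{\eta'\eta}{N\sigma^2},\qquad \kappa=T\lambda,\qquad\tau=1+\kappa,\qquad e=\frac{1_T}{\sqrt T},\qquad M=I-ee'.$$

The symbols $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{op}$ denote the Euclidean, Frobenius and operator norms, and $x_\pm=\max(\pm x,0)$.

Let $y_i=(y_{i1},\dots,y_{iT})'$ and $x_i=(y_{i0},\dots,y_{i,T-1})'$. The within and between sums of squares are

$$A(\rho)=\sum_i|M(y_i-\rho x_i)|^2,\qquad B(\rho)=\sum_i\{e'(y_i-\rho x_i)\}^2.$$

The likelihood of the maximal invariant $\sum_iy_iy_i'$ is the average of the full likelihood over rotations of $\eta$. Up to a term free of parameters, its logarithm is

$$-\frac{NT}2\ln\sigma^2-\frac{A+B}{2\sigma^2}-\frac{N\kappa}2+\ln\Psi\big(\sqrt{N\kappa B/\sigma^2}\big),\tag{2.1}$$

where $\Psi(z)=\Gamma(N/2)(z/2)^{1-N/2}I_{N/2-1}(z)$ and $I_{N/2-1}$ is the modified Bessel function. This agrees with (5.3) of [15], and it remains a likelihood when $N<T$. Let $L(\rho)$ be the maximum of (2.1) over $\sigma>0$ and $\kappa\ge0$. MILE is any measurable maximizer $\hat\rho$ of $L$ over the whole real line.

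LEMMA 2.1. *Let $\phi(\rho)=\ln\{kB(\rho)/A(\rho)\}$. With probability one, $\hat\rho$ exists and*

$$L(\rho)=\mathrm{const}-\frac{NT}2\ln A(\rho)-\frac12\int_{-\infty}^{\phi(\rho)}m(v)\,dv,\tag{2.2}$$

*where the nonrandom function $m$ satisfies*

$$0\le m(v)\le N\min(1,2e^v),\qquad\Big|m(v)-N\min\Big(1,\frac{Te^v}{k+e^v}\Big)\Big|\le1.\tag{2.3}$$

*Moreover, $A'(\hat\rho)+\theta B'(\hat\rho)=0$ for a random $\theta\in(0,1]$ with $\theta B(\hat\rho)\le A(\hat\rho)/k$.*

*Comment.* Replacing $m$ by $N$ gives the criterion that [5] derive from a large-$N$ expansion. The bounds (2.3) hold for every $N$ and keep track of the constraint $\lambda\ge0$. They come from a two-sided bound on the maximum likelihood estimator of a noncentrality parameter; compare [19].

From here on, $(\rho,\sigma,\eta)$ is the true value. Let $F$ be the $T\times T$ matrix with $F_{tj}=\rho^{t-j-1}$ for $j<t$ and zeros elsewhere, so that $x_i=F(y_i-\rho x_i)$. Put

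$$f=e'Fe,\qquad g=MFe,\qquad h=MF'e,\qquad q=|g|^2,\qquad D=\|F\|^2-2Tf^2/k.$$

Thus $f$ and $q$ are the mean and variance of the row sums of $F$, and $D$ is the sum of squared deviations of the entries below the diagonal from their mean. Define

$$\mathcal I=N\Big(D+\frac{\kappa^2q}{\tau}\Big),\qquad s^2=\|F\|^2+\frac{\kappa^2q}\tau=\frac{\mathcal I}N+\frac{2Tf^2}k.\tag{2.4}$$

The number $\mathcal I$ is the information for $\rho$. It equals $NT/(\mathcal I_T^{-1})_{11}$ for the matrix $\mathcal I_T$ of [15], as corrected in [5]. For fixed $|\rho|<1$ and $\lambda$, we have $\mathcal I\sim NT/(1-\rho^2)$ as $T\to\infty$. At $\rho=1$, $\mathcal I=N(T^2-1)\kappa^2/(12\tau)$.

*All limits are taken along an arbitrary sequence of values of $(N,T,\rho,\sigma,\eta)$.* We write $\lesssim$ for an inequality up to a constant, and $\asymp$ when it holds in both directions.

**3. The optimal rate of convergence.** Define

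$$r=(\mathcal I+\sqrt N\,s^2)^{-1/2}.$$

A tilde marks a second parameter value and the quantities computed from it.

THEOREM 3.1. (a) *As $H\to\infty$, $\sup P(|\hat\rho-\rho|>Hr)\to0$, where the supremum is over all $(N,T,\rho,\sigma,\eta)$.*

(b) *There is an absolute constant $c>0$ with the following property. Given any $(N,T,\rho,\sigma,\eta)$, let $\mathcal V$ be the set of parameters with $|\tilde\rho-\rho|\le cr$ and $\tilde\lambda\ge c\lambda$. Then $\tilde r\lesssim r$ on $\mathcal V$, and every estimator $\check\rho$ satisfies*

$$\sup_{\mathcal V}\tilde P(|\check\rho-\tilde\rho|\ge cr/2)\ge1/4.$$

Hence $r$ is the minimax rate on each set $\mathcal V$, and MILE attains all of these rates at once.

COROLLARY 3.1. *The minimax rate over all $(\rho,\sigma,\eta)$ is*

$$\sup_{\rho,\sigma,\eta}r\asymp(NT)^{-1/2}+N^{-1/4}T^{-1}.$$

*Comments.* 1. MILE is uniformly consistent over the entire parameter space whenever $NT\to\infty$. For $T\to\infty$, Theorem 5.2 of [15] requires $|\rho|<1$ and bounded $\lambda$.

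2. The rate $(NT)^{-1/2}$ is uniformly attainable if and only if $N=O(T^2)$.

**4. Limiting distributions.** The following ratio decides whether MILE is asymptotically normal:

$$\Delta=\frac1{\mathcal I}\Big(\|F\|_{op}^2+\frac{Nf^2}{1+N\kappa^2}\Big),$$

with $\Delta=\infty$ if $\mathcal I=0$. The first term measures the weight of a single direction of the errors. The second measures the influence of the boundary $\lambda=0$.

THEOREM 4.1. *Along any sequence of values of $(N,T,\rho,\sigma,\eta)$, the following are equivalent:*

(i) $\Delta\to0$;

(ii) $\sqrt{\mathcal I}(\hat\rho-\rho)\to_dN(0,1)$;

(iii) *$\hat\rho$ converges to $N(0,1)$ after some nonrandom centering and scaling.*

COROLLARY 4.1. *The condition $\Delta\to0$ holds in each of the following cases:*

(a) *$T(1-|\rho|)\to\infty$, with $N$ and $\eta$ arbitrary;*

(b) *$N,T\to\infty$ and $T|\rho-1|\to\infty$, with $\eta$ arbitrary;*

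(c) *$N\to\infty$ and $\liminf T\lambda>0$, with $T$ and $\rho$ arbitrary.*

*In addition:*

(d) *If $T\ge3$, $\rho\to1$ and $T(\rho-1)$ is bounded, then $\Delta\to0$ if and only if $N\kappa^2\{T^2(\rho-1)^2+\kappa^2\}\to\infty$.*

(e) *Fix $\rho$ and $\lambda>0$, and let $NT\to\infty$. If $-1<\rho\le1$, then $\Delta\to0$. For any other $\rho$, $\Delta\to0$ if and only if $N\to\infty$.*

*Comment.* For $\hat\rho$, part (a) removes the hypotheses $N\ge T$ and $\lambda>0$ from Theorem 5.4 of [15]. Part (c) contains both regimes of that paper. It also covers unit and explosive roots, with no relation between $N$ and $T$.

The next result lists every limit for large $N$. Let $Z_1,Z_2$ be independent $N(0,1)$, and put $\operatorname{sgn}(0)=1$. When $T=2$, neither $F$ nor the law of $\hat\rho-\rho$ depends on $\rho$, and we set $\rho=1$.

THEOREM 4.2. *Let $N\to\infty$.*

(a) *Suppose that $\mathcal I/(\sqrt Ns^2)\to\infty$, $\{1-\mathcal I/(Ns^2)\}^{1/2}\to\omega$ and $(\kappa/s)\{k\mathcal I/(2T)\}^{1/2}\to\nu\in[0,\infty]$. Then*

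$$\operatorname{sgn}(f)\sqrt{\mathcal I}(\hat\rho-\rho)\to_d\sqrt{1-\omega^2}\,Z_1+\omega\min(Z_2,\nu).$$

(b) *Suppose that $N^{1/4}T(\rho-1)\to\varrho\in\mathbb R$, $N^{1/4}\kappa\to l<\infty$ and $1/T\to v$. Then $N^{1/4}T(\hat\rho-\rho)$ converges in law to the almost surely unique minimizer over $x\le l$ of*

$$\big[\pi_1\{(l-x)^2-l^2\}-Z_1\big]^2+\big[\pi_2\{(\varrho+x)^2-\varrho^2\}-Z_2\big]^2,$$

*where $\pi_1^2=(1-v^2)/48$ and $\pi_2^2=(1-v^2)(1-2v)/144$.*

(c) *Every sequence has a subsequence that satisfies the hypotheses of* (a) *or of* (b).

*Comment.* The limit in (a) has the form familiar from boundary problems (e.g., [3]). Part (b) is a counterpart for MILE, with $T$ unrestricted, of the fixed-$T$ results in [1], [13] and [14]. For a panel of random walks with $N,T\to\infty$, it gives $N^{1/4}T(\hat\rho-1)\to_d-\sqrt{6(Z_1)_+}$.

The normal limit does not require normal errors.

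THEOREM 4.3. *Let the $u_{it}$ be i.i.d. from a fixed density with mean zero, variance one, third moment $\mu_3$ and fourth moment $\mu_4<\infty$. Suppose that $NT\to\infty$, $\Delta\to0$ and*

$$\max_{i,t}\frac{T\eta_i^2(g_t+h_t/\tau)^2}{\sigma^2\mathcal I}\to0.\tag{4.1}$$

*Define*

$$V=\mathcal I+(\mu_4-3)\frac{N\kappa^2q}{T\tau^2}-2\mu_3\frac\kappa\tau\,h'(g+h/\tau)\sum_i\frac{\eta_i}\sigma.$$

*Then $V/\mathcal I=1+O((T\tau)^{-1/2})$. If $V/\mathcal I$ converges, then $\sqrt{\mathcal I}(\hat\rho-\rho)\to_dN(0,\lim V/\mathcal I)$. In particular, the limit is $N(0,1)$ when $T\to\infty$.*

*Comment.* Condition (4.1) is of Lindeberg type. The proof shows that it holds if $\max_i\eta_i^2/\eta'\eta\to0$.

**5. Efficiency and confidence sets.** The next result compares MILE with every estimator. The competitor need not be invariant or regular.

THEOREM 5.1. *Suppose that $\Delta\to0$. Let $\ell\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Fix $C>1$, and let $\mathcal U_H$ be the set of parameters with*

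$$|\tilde\rho-\rho|\le H/\sqrt{\mathcal I},\qquad\sigma/C\le\tilde\sigma\le C\sigma,\qquad\lambda/C\le\tilde\lambda\le C\lambda.$$

*Then every sequence of estimators $\check\rho$ satisfies*

$$\lim_{H\to\infty}\liminf\ \sup_{\mathcal U_H}\tilde E\,\ell\big(\tilde{\mathcal I}^{1/2}(\check\rho-\tilde\rho)\big)\ge E\ell(Z_1).$$

*For MILE, the supremum converges to $E\ell(Z_1)$ for every $H$.*

*Comment.* The lower bounds here and in Theorem 3.1 use normal priors on the effects. The link between such priors and minimaxity in panels is developed in [7].

The ratio $\Delta$ is unknown in practice, so it is useful to have a confidence set that is valid whether or not $\Delta$ is small. Let $LR(\rho_0)=2\{L(\hat\rho)-L(\rho_0)\}$.

PROPOSITION 5.1. (a) *If $\Delta\to0$ and $NT\to\infty$, then $LR(\rho)\to_d\chi^2_1$.*

(b) *Let $c_p$ be the $p$-quantile of $\chi^2_3$, $0<p<1$. As $N\to\infty$, the set $\{\rho_0:LR(\rho_0)\le c_p\}$ has asymptotic coverage at least $p$ and diameter $O_p(r)$, uniformly in $(T,\rho,\sigma,\eta)$.*

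**6. Conclusion.** In the Gaussian panel autoregression, MILE always converges at the best possible rate, and it is efficient whenever it is asymptotically normal. Normality can fail for three reasons: a bounded cross-section may leave the information random, the constraint $\lambda\ge0$ may bind, or the information may be nearly singular. The ratio $\Delta$ detects all three. On such sequences we have established optimality of the rate only, not of the constant.

## APPENDIX OF PROOFS

By scale equivariance we take $\sigma=1$. We pass to subsequences freely, so each of $N$ and $T$ is either fixed or divergent. Constants may depend on bounds stated in the hypotheses and on the error law.

**Proofs of results stated in Section 2.**

PROOF OF LEMMA 2.1. Let $R=\Psi'/\Psi$. Since $\Psi$ is the moment generating function of one coordinate of a uniform point on the unit sphere, $R'\ge0$ and $0\le R<1$ on $[0,\infty)$. The product formula $\Psi(z)=\prod_n(1+z^2/j_n^2)$, over the positive zeros of $J_{N/2-1}$, shows that $R(z)/z$ decreases strictly from $1/N$ to $0$. Hence $0\le zR'/R\le1$. Bessel's equation gives $R'=1-R^2-(N-1)R/z$.

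For $y>0$, let $\chi(y)=\max_{z\ge0}\{-y/2-z^2/(2y)+\ln\Psi(z)\}$, and put $\chi(0)=0$. The maximizer is $z=0$ if $y\le N$, and otherwise solves $z/R(z)=y$. Thus $-2\chi'(y)=1-R^2\in(0,1]$. The function $n(y)=-2y\chi'(y)$ equals $y$ for $y\le N$, while for $y>N$,

$$n(y)=N-1+zR'/R\in[N-1,N].$$

With $x=A/\sigma^2$ and $y=B/\sigma^2=xe^\phi/k$,

$$L=-\frac{NT}2\ln A+\max_{x>0}\Big\{\frac{NT}2\ln x-\frac x2+\chi(xe^\phi/k)\Big\}.$$

Every maximizer satisfies $x=NT-n(y)\in[Nk,NT]$. The maximum is Lipschitz in $\phi$. Wherever it is differentiable, its derivative is $-n(y)/2$, evaluated at a maximizer. This gives (2.2) with $m=n(y)\le\min(N,y)$, and the first bound in (2.3) follows.

If $y\le N$, then $m=y=NTe^\phi/(k+e^\phi)\le N$. If $y>N$, then $m\in[N-1,N]$, and $y\ge m$ gives $NTe^\phi/(k+e^\phi)\ge m$. This proves the second bound.

Because $Nk\ge2$, the stacked vectors $(My_i)$ and $(Mx_i)$ are almost surely linearly independent. So $A$ is a positive quadratic, and $L$ is continuous and tends to $-\infty$ at $\pm\infty$. The first-order condition in $\rho$ holds with $\theta=-2\chi'(y)$. Finally, $\theta B/A=n(y)/x\le1/k$. □

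**Notation and auxiliary lemmas.** Let $\Omega=M+\tau ee'$ and

$$\Phi=\Omega^{-1/2}F\Omega^{1/2}=fee'+\sqrt\tau\,ge'+eh'/\sqrt\tau+MFM,\qquad\Gamma_\delta=I-\delta\Phi.$$

Time reversal maps $F$ to $F'$ and fixes $e$, so $|h|^2=q$. Hence $\|\Phi\|=s$. Nilpotence gives $\operatorname{tr}\Phi=\operatorname{tr}\Phi^2=0$ and $\det\Gamma_\delta=1$. Put $\gamma=\|M\Phi\|^2=\tau q+\|MFM\|^2$. From $\operatorname{tr}F^2=0$ we get $f^2\le2q+\|MFM\|^2\le2\gamma$. Since $s^2=f^2+\gamma+q/\tau$, it follows that $\gamma\ge s^2/4$.

Let $\Pi$ be the orthogonal projection of symmetric matrices onto the orthogonal complement of $\{ee',M\}$. Define

$$a=\Pi(\Phi+\Phi')=\Phi+\Phi'-2fee'+2fM/k,\qquad b=\Pi(\Phi\Phi'),\qquad G_\delta=\delta a-\delta^2b.$$

Then $N\|a\|^2/2=\mathcal I$.

Let $z_i=\Omega^{-1/2}(y_i-\rho x_i)=\Omega^{-1/2}(\eta_i1_T+u_i)$ and $W=N^{-1}\sum_iz_iz_i'$. Separating the terms linear and quadratic in the errors gives $EW=I$ and $\operatorname{Var}\operatorname{tr}(GW)\lesssim\|G\|^2/N$. Therefore

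$$\operatorname{tr}\{G(W-I)\}=O_p(\|G\|/\sqrt N),\tag{A.1}$$

uniformly over any nonrandom space of matrices $G$ of bounded dimension. This needs only four moments. The score is

$$S=\frac N2\operatorname{tr}(aW)=\sum_i(u_i'Ku_i+c_i'u_i),\tag{A.2}$$

where

$$c_i=\sqrt T\eta_i(g+h/\tau),\qquad K=\frac{\Omega^{-1}F+F'\Omega^{-1}}2-\frac f\tau ee'+\frac fkM.$$

Note that $\operatorname{tr}K=0$ and $\|K-(F+F')/2\|\lesssim\|F\|_{op}$.

We use two facts about normal errors. First, $e'z_i$ and $Mz_i$ are independent. So if $G=\Pi G$, then $N\operatorname{tr}(GW)$ has mean zero and variance $2N\|G\|^2$, and is uncorrelated with $e'We$ and $\operatorname{tr}(MW)$. In particular, $\operatorname{Var}S=\mathcal I$. Second, a centered polynomial of degree two in the errors, with convergent variance, is asymptotically normal if the operator norm of its quadratic part tends to zero. This follows by diagonalization, and it gives joint normality through linear combinations.

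Write $L_\delta=L(\rho+\delta)$ and $\hat\delta=\hat\rho-\rho$, and let

$$\hat\alpha_\delta=\frac{A(\rho+\delta)}{Nk}=\frac{\operatorname{tr}(M\Gamma_\delta W\Gamma_\delta')}k,\qquad\hat\beta_\delta=\frac{B(\rho+\delta)}{N\tau}=e'\Gamma_\delta W\Gamma_\delta'e.$$

Put $\hat\phi_\delta=\ln(\tau\hat\beta_\delta/\hat\alpha_\delta)$, $\hat Q_\delta=k\ln\hat\alpha_\delta+\ln\hat\beta_\delta$ and $\hat\gamma=\operatorname{tr}(M\Phi W\Phi')$. We drop the hats when $W$ is replaced by $I$. Thus

$$\alpha_\delta=1+(2f\delta+\gamma\delta^2)/k,\qquad\beta_\delta=(1-f\delta)^2+q\delta^2/\tau.$$

Finally, let $\psi_0(v)=T\ln\{(k+e^v)/T\}-v$ and $\psi(v)=\psi_0(\min(v,0))$. Uniformly in $T$, $\psi_0(v)\asymp v^2$ on bounded sets, and $\psi_0(v)\sim kv^2/(2T)$ as $v\to0$.

The criterion depends on $(F,\delta)$ only through $\delta F$. We may therefore replace $(F,\delta)$ by $(F/s,s\delta)$. In these *rescaled units*, $s=1$, and $\Delta$ is unchanged.

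LEMMA A.1. (a) *We have $f^2\le Tq$ and $f^4\le32q\|F\|^2$.*

(b) *If $|\rho|<1$ and $T_\rho=\min\{T,(1-|\rho|)^{-1}\}$, then $\|F\|_{op}\le T_\rho$ and $\|F\|^2\asymp TT_\rho$. If $|\rho|\ge1$, then $\|F\|\gtrsim T$.*

(c) *If $T\to\infty$ and $T(|\rho|-1)\to\infty$, then $\|F-dpp_*'\|=o(\|F\|)$ for a scalar $d$ and unit vectors $p,p_*$. Moreover, $g$ is a multiple of $Mp$, and $e'p$, $e'p_*$ and $p'p_*$ tend to zero.*

(d) *If $T\to\infty$ and $T|\rho-1|\to\infty$, then $f=o(\|F\|)$.*

(e) *If $\rho\to1$ and $T(\rho-1)$ is bounded, then $f$, $\sqrt q$, $\|F\|_{op}$ and $\|F\|$ are all of exact order $T$, and $D\asymp T^3(T-2)(\rho-1)^2$.*

PROOF. Let $f_t$ be the $t$th row sum of $F$. For (a), $f_1=0$ gives the first claim. The row norms are nondecreasing, so $f_t^2\le2(t-1)\|F\|^2/T$ for $t\le T/2+1$. Hence $|f_t|\le|f|/2$ for at least $Tf^2/(8\|F\|^2)$ indices, which gives the second claim.

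Part (b) follows from $\|F\|_{op}\le\sum_{j=0}^{T-2}|\rho|^j$ and $\|F\|^2=\sum_{j=0}^{T-2}(k-j)\rho^{2j}$.

For (c), extend the formula $\rho^{t-j-1}$ to all $(t,j)$. This gives a matrix of rank one with $p\propto(\rho^t)$ and $p_*\propto(\rho^{-t})$. It differs from $F$ by at most $T$ in norm, whereas $\|F\|\gtrsim T|\rho|^{T/3}$ and $|\rho|^T\to\infty$. For every $\varepsilon>0$, $p$ concentrates on the last $\varepsilon T$ coordinates and $p_*$ on the first $\varepsilon T$. So the three inner products vanish in the limit. The formula $f_t=(1-\rho^{t-1})/(1-\rho)$ shows that $g$ is a multiple of $Mp$.

Part (d) follows from (b) or (c), unless $T(\rho+1)$ is bounded. In that case the $f_t$ are bounded and $\|F\|\asymp T$.

In (e), $\rho^i\asymp1$ and $|\rho^i-\rho^j|\asymp|i-j||\rho-1|$ for $0\le i,j\le T$. The claims follow from (a) and the identity

$$\sum_{j<t}\Big(t-j-\frac{T+1}3\Big)^2=\frac{T(T^2-1)(T-2)}{36},\tag{A.3}$$

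in which $(T+1)/3$ is the mean of $t-j$. □

Fix $C_0\ge0$, and let $\mathcal D=\{\delta:L_\delta\ge L_0-C_0\}$. This set contains $\hat\delta$. The next three lemmas use rescaled units.

LEMMA A.2. *If $\hat\alpha_0$, $\hat\beta_0$ and $\hat\gamma$ are bounded away from zero in probability, then $\sup_{\mathcal D}|\delta|=O_p(1)$. The hypothesis holds if $N\to\infty$ or if the errors are normal.*

PROOF. The three variables have means in $[1/4,1]$. If $N\to\infty$, the hypothesis follows from (A.1). With normal errors, each variable is a sum of squares of normal variables. Each square is below $\varepsilon$ times its mean with probability $O(\sqrt\varepsilon)$. Apply Markov's inequality to the sum of the means of the squares for which this happens. It shows that the whole sum is below $\varepsilon/2$ times its mean with probability $O(\sqrt\varepsilon)$.

Let $w=|Fe|$. The coefficient of $\delta$ in $k\hat\alpha_\delta$ is $O_p(1)$, and that of $\delta^2$ is $\hat\gamma$. The coefficient of $\delta^2$ in the nonnegative quadratic $\hat\beta_\delta$ is $O_p(w^2)$. So there are constants $c,C,H$ such that, with probability as close to one as we wish,

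$$\hat\phi_0\le\ln\tau+C,\qquad\frac{\hat\alpha_\delta}{\hat\alpha_0}\ge1+\frac{c\delta^2}k\ \text{ for }|\delta|\ge H,\qquad\frac{\hat\beta_\delta}{\hat\beta_0}\ge\frac14\ \text{ for }|\delta|w\le c.$$

Let $|\delta|\ge H$. If $|\delta|w\le c$, then (2.2) and $0\le m\le N$ give

$$\frac2N(L_\delta-L_0)\le-k\ln(1+c\delta^2/k)+\ln4\le-\ln(1+c\delta^2)+\ln4.$$

Suppose instead that $|\delta|w>c$. Since $w^2=f^2+q$, Lemma A.1(a) gives $w^2\lesssim Tq$ and $w^4\lesssim q$. As $\tau q\le1$, we get $\tau\lesssim\min(T\delta^2,\delta^4)$. By (2.3), $\int_{-\infty}^{\hat\phi_0}m\le N\{2+(\hat\phi_0)_+\}$. Hence

$$\frac2N(L_\delta-L_0)\le-T\ln(1+c\delta^2/T)+\ln\min(T\delta^2,\delta^4)+C.$$

If $T=2$, use $T\delta^2$ in the minimum. If $T\ge3$, use $\delta^4$ and $(1+c\delta^2/T)^T\ge(1+c\delta^2/3)^3$. In every case the bound tends to $-\infty$ as $|\delta|\to\infty$, uniformly in $T$. □

The following lemma contains the identification inequality.

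LEMMA A.3. *Fix $H$. Let $\Lambda=\beta_\delta ee'+\alpha_\delta M$ and $U=\Lambda^{-1/2}\Gamma_\delta$. For $|\delta|\le H$, with constants depending only on $H$, we have $\alpha_\delta\asymp\beta_\delta\asymp1$ and*

$$Q_\delta\asymp\|G_\delta\|^2,\qquad Q_\delta=\tfrac12\|G_\delta\|^2\{1+O(|\delta|)\},\qquad\|U'U-I+G_\delta\|\lesssim|\delta|\|G_\delta\|,\tag{A.4}$$

$$Q_\delta+(\phi_\delta)_-^2\gtrsim\delta^2\|a\|^2+\delta^4.\tag{A.5}$$

PROOF. We omit the subscript $\delta$. Since $\Gamma\Gamma'=\Lambda-G$, we have $UU'=I-\Lambda^{-1/2}G\Lambda^{-1/2}$. This matrix has trace $T$ and determinant $\exp(-Q)$. Its eigenvalues $\xi_j$ therefore satisfy

$$Q=\sum_j(\xi_j-1-\ln\xi_j)\ge0.$$

Both $\alpha^k$ and $\beta$ are bounded above, and their product is at least one. Hence $\alpha$, $\beta$ and all the $\xi_j$ are bounded above and away from zero. Also, $\|\Lambda-I\|_{op}+\|U-I\|_{op}\lesssim|\delta|$. The first two claims in (A.4) follow. The third follows from the commutator identity

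$$U'U-UU'=U^{-1}[UU'-I,\ U-I],$$

whose right side has norm $\lesssim|\delta|\|G\|$.

Because $\delta^2\|a\|^2\lesssim\|G\|^2+\delta^4$, it suffices for (A.5) to show $\delta^4\lesssim Q+\phi_-^2$. If $|f\delta|\le1/8$, then $\gamma\ge1/4$ gives

$$Q\ge k\ln(1+2f\delta/k)+2\ln(1-f\delta)+\ln(1+\delta^2/5)\ge(c-Cf^2)\delta^2.$$

This settles the case in which $|f|$ is below a small constant. Otherwise $q\gtrsim1$, by Lemma A.1(a). Since $|g|=|h|$,

$$e'(U'U-UU')e=\delta^2q\Big(\frac\tau\alpha-\frac1{\tau\beta}\Big)=\frac{\delta^2q}\alpha(\tau-e^{-\phi}).$$

So $|\delta||\tau-e^{-\phi}|\lesssim\|G\|$. Now $\tau-e^{-\phi}=\kappa+(1-e^{-\phi})$, where $\kappa\ge0$, and $\phi-\ln\tau=\ln(\beta/\alpha)$ is bounded. Treating $\phi\ge0$ and $\phi<0$ separately, we obtain

$$|\ln(\beta/\alpha)|\lesssim|\tau-e^{-\phi}|+\phi_-.$$

Finally, $k\alpha+\beta=\operatorname{tr}\Gamma\Gamma'=T+\delta^2$, and therefore

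$$\delta^2\lesssim T\ln(1+\delta^2/T)=Q+\psi_0(\ln(\beta/\alpha))\lesssim Q+|\tau-e^{-\phi}|^2+\phi_-^2.$$

Multiplying by $\delta^2$ completes the proof. □

LEMMA A.4. *Let $N\to\infty$, and assume only four moments. Then $\sup_{\mathcal D}|\delta|=O_p(r)$ and $N\psi(\hat\phi_{\hat\delta})=O_p(1)$. Uniformly in $|\delta|\le Hr$,*

$$-2(L_\delta-L_0)=\frac N2\|G_\delta\|^2-N\operatorname{tr}(G_\delta W)+N\psi(\hat\phi_\delta)-N\psi(\hat\phi_0)+o_p(1),\tag{A.6}$$

$$\hat\phi_\delta=\hat\phi_0-2Tf\delta/k+O_p(\delta^2+|\delta|/\sqrt N).\tag{A.7}$$

PROOF. We first work uniformly on $|\delta|\le H$. By (A.1), $\varepsilon_\delta=\hat\alpha_\delta/\alpha_\delta-1$ satisfies

$$\varepsilon_\delta=O_p((Nk)^{-1/2}),\qquad\varepsilon_\delta-\varepsilon_0=O_p(|\delta|/(k\sqrt N)).$$

The same bounds, with $k$ replaced by one, hold for $\hat\beta_\delta/\beta_\delta-1$. This gives (A.7) and $\hat\phi_\delta=\phi_\delta+O_p(N^{-1/2})$. Linearizing the logarithms also gives

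$$\hat Q_\delta-\hat Q_0=Q_\delta+\operatorname{tr}\{(U'U-I)(W-I)\}+O_p(|\delta|/N).$$

As $\delta$ varies, $U'U-I$ and $G_\delta$ stay in a fixed space of dimension at most eight. By (2.3), $|m-N(1+\psi')|\le1$. So (2.2), (A.1) and (A.4) give

$$-2(L_\delta-L_0)=NQ_\delta-N\operatorname{tr}(G_\delta W)+N\psi(\hat\phi_\delta)-N\psi(\hat\phi_0)+O_p(|\delta|)(1+\sqrt N\|G_\delta\|).$$

Since $\phi_0\ge0$, we have $N\psi(\hat\phi_0)=O_p(1)$. On $\mathcal D\cap[-H,H]$, it follows that

$$cN\|G_\delta\|^2+N\psi(\hat\phi_\delta)\le O_p(1)(1+\sqrt N\|G_\delta\|).$$

Hence $NQ_\delta$, $N\psi(\hat\phi_\delta)$ and $N(\phi_\delta)_-^2$ are $O_p(1)$ there. By (A.5), so is $\mathcal I\delta^2+N\delta^4$. Lemma A.2 removes the restriction to $[-H,H]$. On $|\delta|\le Hr$, we have $\delta\to0$ and $N\|G_\delta\|^2=O(1)$, which gives (A.6). □

For fixed $N$ we use the following consequence of Lemma A.2. In rescaled units, suppose that $|Fe|\to0$. Then the logarithmic derivative of $\hat\beta_\delta$ at $\hat\delta=O_p(1)$ is $o_p(1)$. By the last claim of Lemma 2.1, the derivative of $k\hat\alpha_\delta$ at $\hat\delta$ is also $o_p(1)$. Thus

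$$\hat\delta=\frac{\operatorname{tr}(M\Phi W)}{\hat\gamma}+o_p(1)=\frac{\sum_iu_i'Mx_i}{\sum_i|Mx_i|^2}+o_p(1),\qquad Mx_i=\sqrt T\eta_ig+MFu_i.\tag{A.8}$$

**Proofs of results stated in Section 3.** We return to the original units and make two preparations.

First, let $\tilde\rho=\rho+\delta$ with $|\delta|\|F\|_{op}\le1/8$. Then $\tilde F=F+\delta\tilde FF$, and so $\tilde g-g=\delta(M\tilde Fg+f\tilde g)$. Since $\sqrt D$ is a 1-Lipschitz function of $F$, we obtain, when $\tilde\lambda=\lambda$,

$$\|\tilde F\|_{op}\le2\|F\|_{op},\quad|\tilde f-f|\le2|\delta|\|F\|_{op}^2,\quad\tilde s\asymp s,\quad|\tilde{\mathcal I}^{1/2}-\mathcal I^{1/2}|\lesssim\sqrt N|\delta|\|F\|_{op}s.\tag{A.9}$$

Also, $\mathcal I$ and $s^2$ increase with $\lambda$, and grow by a factor of at most $C^2$ when $\lambda$ is multiplied by $C\ge1$.

Second, for small $|\delta|s$, put

$$\sigma_\delta^2=1+2f\delta/k,\qquad1+\kappa_\delta=\tau(1-2f\delta)/\sigma_\delta^2.$$

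When $\kappa_\delta\ge0$, let $\bar P_\delta$ be the law of the data with root $\rho+\delta$, variance $\sigma_\delta^2$ and i.i.d. $N(0,\sigma_\delta^2\kappa_\delta/T)$ effects. Under $\bar P_\delta$, the vectors $z_i=\Omega^{-1/2}(y_i-\rho x_i)$ are i.i.d. centered normal with precision matrix

$$\Gamma_\delta'\{(1-2f\delta)ee'+\sigma_\delta^2M\}^{-1}\Gamma_\delta=I-\delta a+O(\delta^2s^2),\tag{A.10}$$

where the remainder is in Frobenius norm.

PROOF OF THEOREM 3.1. For (a), it suffices to show $\hat\delta=O_p(r)$ along every sequence. If $N\to\infty$, this is Lemma A.4. If $N$ is fixed, then $r\asymp1/s$ and Lemma A.2 applies.

For (b), note that $rs\le1$ and $\sqrt Nrs^2\le1/r$. So (A.9) and the sentence after it give $\tilde r\lesssim r$ on $\mathcal V$ for small $c$.

Choose $\delta=\pm cr$ with $f\delta\le0$, so that $\kappa_\delta\ge\kappa$. By (A.10), the Kullback–Leibler divergence between $\bar P_0$ and $\bar P_\delta$ is $\lesssim\mathcal I\delta^2+Ns^4\delta^4\lesssim c^2$. For small $c$, their total variation distance is at most $1/4$. Under one of them, therefore, $\check\rho$ errs by at least $cr/2$ with probability at least $3/8$. Each prior gives mass at most $P(\chi_N^2<cN)\le1/8$ to the complement of $\mathcal V$. The bound follows. □

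PROOF OF COROLLARY 3.1. If $f^2\le\|F\|^2/8$, then $\mathcal I\ge N\|F\|^2/2\ge Nk/2$. Otherwise Lemma A.1(b) gives $\|F\|\gtrsim T$, so $r\lesssim N^{-1/4}T^{-1}$. The two rates are reached, up to constants, at $(\rho,\lambda)=(0,0)$ and $(1,0)$. □

**Proofs of results stated in Section 4.** Theorem 4.1 relies on Corollary 4.1 and Theorem 4.2, so we prove those first.

PROOF OF COROLLARY 4.1. In (a), Lemma A.1(b) gives $\|F\|_{op}=o(s)$. In (b), Lemma A.1(d) gives $f=o(s)$. In both cases $\mathcal I\sim Ns^2$, and $\Delta\to0$.

In (c), either $f^2\le s^2/8$, or $q\gtrsim s^2$ by Lemma A.1(a). Either way $\mathcal I\gtrsim Ns^2$, and so $\Delta\lesssim1/N$.

For (d), use Lemma A.1(e). It gives $\Delta^{-1}\asymp(1+N\kappa^2)\{T^2(\rho-1)^2+\kappa^2\}$ if $\kappa\le1$, and $\Delta^{-1}\asymp N\kappa$ if $\kappa\ge1$.

The sufficiency claims in (e) follow from (a), (c) and (d). Now fix $N$. If $\rho=-1$, then $q\lesssim1$ and $s\asymp\|F\|_{op}\asymp T$. If $|\rho|>1$, then $q\lesssim\rho^{2T}/T$ and $s\asymp\|F\|_{op}\asymp|\rho|^T$. In both cases $\Delta\gtrsim1$. □

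PROOF OF THEOREM 4.2. For part (a), use rescaled units and put

$$t=\operatorname{sgn}(f)\sqrt{\mathcal I}\,\delta,\qquad Z=\operatorname{sgn}(f)\frac S{\sqrt{\mathcal I}},\qquad\xi=|f|\sqrt{\frac{2NT}{k\mathcal I}},$$

$$\mu=\sqrt{\frac{Nk}{2T}}\ln\tau,\qquad\zeta=\sqrt{\frac{Nk}{2T}}(\hat\phi_0-\ln\tau).$$

Then $1+\xi^2=N/\mathcal I$, and $Z$ and $\zeta$ are $O_p(1)$. Define

$$J(t)=t^2-2Zt+(\mu+\zeta-\xi t)_-^2.$$

For bounded $t$ we have $\sqrt N\delta^2\to0$. So (A.6) and (A.7) give $-2(L_\delta-L_0)=J(t)-J(0)+o_p(1)$ whenever $t$ and the last term of $J(t)$ are $O_p(1)$. By Lemma A.4, this applies at the value $\hat t$ corresponding to $\hat\delta$. It also applies at the minimizer $t^*$ of $J$, because $J(t^*)\le J(0)=O_p(1)$. Strong convexity gives $(\hat t-t^*)^2\le J(\hat t)-J(t^*)\le o_p(1)$. Computing $t^*$, we find

$$\hat t=Z-\frac\xi{1+\xi^2}(\xi Z-\zeta-\mu)_++o_p(1).\tag{A.11}$$

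Here $\xi/\sqrt{1+\xi^2}\to\omega$. Since $\mathcal I\to\infty$, also $\mu/\sqrt{1+\xi^2}\to\nu$, and $\kappa\to0$ if $\nu<\infty$. If $\omega=0$ or $\nu=\infty$, then $\hat t=Z+o_p(1)$. Up to this point only four moments were used.

With normal errors, $Z\to_dN(0,1)$. Moreover, $\zeta=\sqrt{Nk/(2T)}(\hat\beta_0-\hat\alpha_0)+o_p(1)$, and the leading term has variance

$$\frac kT\Big(\frac{1+2\kappa}{\tau^2}+\frac1k\Big)\le1.\tag{A.12}$$

If $\nu<\infty$, this variance tends to one, and $(Z,\zeta)$ converges to a pair of independent standard normals. So does the rotated pair $(Z+\xi\zeta,\ \xi Z-\zeta)/\sqrt{1+\xi^2}$. Substitution in (A.11) proves (a).

For part (b), use the original units. Here $s\asymp T$ and $r\asymp N^{-1/4}T^{-1}$. The value of $F$ at $\rho=1$ is $F_0=(Tee'-I)/2+X$, with $X$ antisymmetric. Thus $g_0=-h_0=Xe$ and $|g_0|^2=(T^2-1)/12$. Define

$$b_1=\frac T2(g_0e'+eg_0'),\qquad b_2=-\Pi(X^2).$$

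Direct multiplication gives $\Pi(F_0F_0')=b_1+b_2$, $\Pi\{F_0^2+(F_0')^2\}=-2b_2$ and $\operatorname{tr}(b_1b_2)=0$. On a symmetric matrix with zero diagonal, $\Pi$ subtracts from the off-diagonal entries their mean. The entries of $F_0^2$ below the diagonal are $t-j-1$. Using (A.3), we get

$$\|b_1\|^2=\frac{T^2(T^2-1)}{24},\qquad\|b_2\|^2=\frac{T(T^2-1)(T-2)}{72}.$$

Hence $\|b_j\|^2/(2T^4)\to\pi_j^2$.

In Frobenius norm, $F=F_0+(\rho-1)F_0^2+O(TN^{-1/2})$. Therefore

$$a=2\lambda b_1-2(\rho-1)b_2+O(TN^{-1/2}),\qquad b=b_1+b_2+O(T^2N^{-1/4}).$$

With $x=N^{1/4}T\delta$, it follows that, uniformly for bounded $x$,

$$\sqrt NG_\delta=-T^{-2}\big[\{(l-x)^2-l^2\}b_1+\{(\varrho+x)^2-\varrho^2\}b_2\big]+o(1).$$

So the first two terms of (A.6) converge in law, locally uniformly, to the criterion in (b) minus $Z_1^2+Z_2^2$.

By (A.7), $N^{1/4}\hat\phi_\delta=l-x+o_p(1)$. Thus the nonnegative term $N\psi(\hat\phi_\delta)$ vanishes with probability tending to one at each $x<l$. By Lemma A.4, $\hat x=N^{1/4}T\hat\delta$ is tight and $\hat x\le l+o_p(1)$. In any joint subsequential limit, $\hat x$ therefore minimizes the limiting criterion over $x\le l$.

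That criterion is the squared distance from $(Z_1,Z_2)$ to a point of a curve which is closed as a subset of the plane. The first coordinate of the curve is strictly monotone on $x\le l$. Almost every point of the plane has a unique nearest point in a given closed set. So the minimizer is almost surely unique.

For part (c), suppose that no subsequence satisfies (a). Then $\mathcal I/(Ns^2)=O(N^{-1/2})$. By (2.4), $s\sim\|F\|\asymp|f|$, and Lemma A.1(a) gives $q\gtrsim s^2$. Hence $\kappa=O(N^{-1/4})$ and $D/\|F\|^2=O(N^{-1/2})$. This suffices when $T=2$.

If $T\to\infty$, Lemma A.1(d) shows that $T(\rho-1)$ is bounded. If $T\ge3$ is fixed, $D/\|F\|^2$ is continuous in $\rho$, vanishes only at $1$ and has positive limits at $\pm\infty$; so $\rho\to1$. In both cases Lemma A.1(e) gives $T(\rho-1)=O(N^{-1/4})$. □

PROOF OF THEOREM 4.1. Clearly (ii) implies (iii). We show that (i) implies (ii). We also show that if $\Delta\gtrsim1$, then along a subsequence a rescaling of $\hat\delta$ has a nondegenerate limit that is not normal. By the convergence of types theorem, this rules out (iii).

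*Large $N$.* Under Theorem 4.2(a), the first term of $\Delta$ tends to zero. The second equals

$$\frac{f^2/s^2}{\mathcal I/(Ns^2)+\kappa^2\mathcal I/s^2}.$$

It tends to zero exactly when $\omega=0$ or $\nu=\infty$, and then the limit is $N(0,1)$. Otherwise the limit is not normal, by Cramér's theorem that independent summands of a normal variable are normal.

Under Theorem 4.2(b), $f\asymp T$, $\mathcal I\lesssim\sqrt NT^2$ and $N\kappa^2\lesssim\sqrt N$, so $\Delta\gtrsim1$. The limit is bounded above. It is nondegenerate, because $(Z_1,Z_2)$ falls near any given point of the curve with positive probability. This completes the large-$N$ case, and shows that $\Delta\to0$ implies $\sqrt Ns^2/\mathcal I\to0$ when $N\to\infty$.

*Fixed $N$ and $\Delta\to0$.* In rescaled units, $\|F\|_{op}\to0$, $\mathcal I\to N$ and $\gamma\to1$. The formula for $Mx_i$ in (A.8) gives $\operatorname{Var}\hat\gamma\lesssim\|F\|_{op}^2(\|F\|^2+\kappa q)\to0$. The matrix $a-M\Phi-\Phi'M$ has trace and norm $O(|Fe|)$. So (A.1) and (A.8) give

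$$\sqrt{\mathcal I}\,\hat\delta=S/\sqrt{\mathcal I}+o_p(1).\tag{A.13}$$

Since $\|K\|_{op}\to0$, (ii) follows.

*Fixed $N$ and $\Delta\gtrsim1$.* Now $s\asymp\|F\|_{op}$ by (2.4). As $s\hat\delta$ is tight, it suffices to prove

$$\liminf P(s|\hat\delta|\ge x)\ge\exp(-Cx)\qquad\text{for all large }x.\tag{A.14}$$

Every subsequential limit then has heavier tails than any normal law. By Corollary 4.1(a), three cases remain.

*Case 1: $T$ is fixed.* Successive row sums of $F$ differ by $\rho^{t-1}$, so $q\gtrsim\|F\|^2$. Since $\tau q\le s^2$, $\eta$ is bounded. In rescaled units, $F$ converges along a subsequence to a nonzero strictly lower triangular Toeplitz matrix. The last nonzero column of this limit is a multiple of $(0,\dots,0,1)'$. So the limit maps some vector $(v',0)'$ to $(0,\dots,0,1)'$.

Write $v_i=\eta_i1_T+u_i$. By Lemma 2.1,

$$\hat\delta=\frac{\sum_iv_i'(M+\theta ee')Fv_i}{\sum_iv_i'F'(M+\theta ee')Fv_i}.$$

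Consider the event that, for every $i$, the first $k$ coordinates of $v_i$ are within $c\varepsilon$ of $\varepsilon v$, and the last lies in $[1,2]$. Its probability is $\gtrsim\varepsilon^{Nk}$. On this event, for small $c$ and $\varepsilon$, the numerator is $\gtrsim\varepsilon$ and the denominator is $\lesssim\varepsilon^2$, uniformly in $\theta\in[0,1]$. This gives a polynomial lower bound on the tail, and hence (A.14).

*Case 2: $T\to\infty$ and $T(|\rho|-1)\to\infty$.* Use rescaled units and Lemma A.1(c). Then $|Fe|\to0$ and $|d|\asymp1$. Also $\sqrt T\eta_ig=d_iMp$, where the $d_i$ are bounded because $\kappa q\le1$. The matrix $M(F-dpp_*')$ has norm $o(1)$ and trace $-f-dp_*'Mp=o(1)$. Therefore (A.8) becomes

$$\hat\delta=\frac{\sum_i(d_i+dp_*'u_i)\,p'u_i}{\sum_i(d_i+dp_*'u_i)^2}+o_p(1).$$

Along a subsequence this converges to $Z_1/|Y|$, where $Y$ is a nondegenerate normal vector in $\mathbb R^N$ independent of $Z_1$. This limit has polynomial tails.

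*Case 3: $T\to\infty$ and $T(|\rho|-1)$ is bounded.* In the original units, $s\asymp T$. Fix a large $x$, and let $\tilde\rho=\operatorname{sgn}(\rho)(1-x/T)$, $\tilde\sigma=1$ and $\delta=\tilde\rho-\rho$. Then $x/(2T)\le|\delta|\le2x/T$ and $\|\tilde F\|^2\asymp T^2/x$. The Kullback–Leibler divergence is

$$\mathrm{KL}(\tilde P,P)=\tfrac12\sum_i\tilde E|\delta x_i+(\tilde\eta_i-\eta_i)1_T|^2.$$

If $\rho\to1$, then $q\asymp T^2$, so $\kappa$ is bounded. Taking $\tilde\eta=0$ gives $\mathrm{KL}=N(\delta^2\|\tilde F\|^2+\kappa)/2\lesssim x$.

If $\rho\to-1$, the formula for the row sums gives $q\gtrsim1$, $|\tilde f|\lesssim1$ and $\tilde q\lesssim1/x$. Thus $\kappa\lesssim T^2$. Taking $\tilde\eta=\eta/(1+\delta\tilde f)$ gives $\mathrm{KL}=N\delta^2(\|\tilde F\|^2+\tilde\kappa\tilde q)/2\lesssim x$.

In both cases $\tilde r\lesssim\sqrt x/T$. By Theorem 3.1(a), the event $|\hat\rho-\rho|\ge x/(4T)$ has $\tilde P$-probability at least $1/2$. Its $P$-probability is then at least $\exp(-2\,\mathrm{KL})/4$. This proves (A.14). □

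PROOF OF THEOREM 4.3. The expansion (A.13) remains valid. For $N\to\infty$ it follows from (A.11). For fixed $N$ we have $T\to\infty$, and the only step of the earlier proof that used normality is the hypothesis of Lemma A.2. It still holds: $\hat\alpha_0$ and $\hat\gamma$ tend to one in probability, and $\hat\beta_0$ is bounded away from zero in probability because each $e'u_i$ is asymptotically normal.

It remains to find the limit of $S$. From (A.2),

$$K_{tt}=-\frac{\kappa h_t}{\tau\sqrt T},\qquad2N\|K\|^2+\sum_i|c_i|^2=\mathcal I.$$

Hence $\operatorname{Var}S=\mathcal I+N(\mu_4-3)\sum_tK_{tt}^2+2\mu_3\sum_{i,t}c_{it}K_{tt}=V$. The bound on $V/\mathcal I-1$ follows from $|\sum_i\eta_i|\le N\sqrt{\kappa/T}$ and

$$\mathcal I\ge N\kappa^2q/\tau,\qquad\mathcal I\ge N|Mae|^2=N\tau|g+h/\tau|^2.$$

The last inequality also justifies the comment after the theorem.

Let $K_0$ be the strictly lower triangular part of $K$. Since $\|K_0-F/2\|\lesssim\|F\|_{op}$, we have $\|K_0\|_{op}^2=o(\mathcal I)$. Likewise $\max_tK_{tt}^2=o(\mathcal I)$. In lexicographic order, $S$ is the sum of the martingale differences

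$$K_{tt}(u_{it}^2-1)+\{c_{it}+2(K_0u_i)_t\}u_{it}.$$

The sum of their conditional variances has mean $V$. Its random part is

$$4\sum_i|K_0u_i|^2+4\sum_{i,t}(c_{it}+\mu_3K_{tt})(K_0u_i)_t,$$

which has variance $\lesssim\|K_0\|_{op}^2\mathcal I=o(\mathcal I^2)$.

After division by $\sqrt{\mathcal I}$, the first summands satisfy Lindeberg's condition, being i.i.d. square-integrable variables with uniformly small weights. The fourth moments of the second summands add up to $\lesssim(\max c_{it}^2+\|K_0\|_{op}^2)\mathcal I$, which is $o(\mathcal I^2)$ by (4.1). The martingale central limit theorem ([9], Corollary 3.1) completes the proof. □

**Proofs of results stated in Section 5.**

PROOF OF THEOREM 5.1. The proof of Theorem 4.1 shows that $\sqrt N\|F\|_{op}s/\mathcal I\to0$, both for fixed and for large $N$. By (A.9) and the sentence after it, $\tilde{\mathcal I}\asymp\mathcal I$ and $\tilde\Delta\to0$ uniformly on $\mathcal U_H$. Moreover, $\tilde{\mathcal I}/\mathcal I\to1$ if $\tilde\lambda=\lambda\{1+o(1)\}$. Theorem 4.1 now gives the claim about MILE.

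For the lower bound, we use the local asymptotic minimax theorem ([20], Theorem 3.11.5) in the following form. Suppose that a family indexed by $t\in\mathbb R$ has log-likelihood ratios $tZ-t^2/2+o_p(1)$ under $t=0$, with $Z\to_dN(0,1)$. Then the limiting maximal risk of any estimator of $t$ over $|t|\le H$ is at least $E\ell(Z_1)$ in the limit $H\to\infty$.

Put $\delta=t/\sqrt{\mathcal I}$. It suffices to find such a family made of laws, or mixtures of laws, with root $\rho+\delta$, with $\tilde\sigma\to1$ and with $\tilde\lambda=\lambda\{1+o(1)\}$ in prior probability. By a diagonal argument in $H$, we may pass to subsequences.

Suppose first that $N\to\infty$ and $N\kappa^2\to\infty$, and use $\bar P_\delta$. Since $\Delta\to0$, both $f\delta$ and $f\delta/\kappa$ tend to zero. So $\sigma_\delta\to1$ and $\kappa_\delta/\kappa\to1$, and the prior concentrates as required. By (A.10) and $\sqrt N\delta^2s^2\to0$,

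$$\ln\frac{d\bar P_\delta}{d\bar P_0}=\delta S-\frac{\delta^2\mathcal I}2+o_p(1).$$

Under $\bar P_0$ the $z_i$ are i.i.d. $N(0,I)$, so $S/\sqrt{\mathcal I}\to_dN(0,1)$.

Suppose instead that $N$ or $N\kappa^2$ is bounded. Use the parameters $(\rho+\delta,\,1,\,(1-f\delta)\eta)$. With $v_i=Fu_i+\sqrt T\eta_ig$, the log-likelihood ratio is

$$\delta\sum_iu_i'v_i-\frac{\delta^2}2\sum_i|v_i|^2.$$

The first sum has mean zero. Its variance and the mean of the second sum both equal

$$N(\|F\|^2+\kappa q)=\mathcal I+2NTf^2/k+N\kappa q/\tau.$$

Here $\Delta\to0$ gives $Nf^2=o(\mathcal I)$, and so $Ns^2\sim\mathcal I$. The last term is also $o(\mathcal I)$: either $N$ is bounded and $q\le\|F\|_{op}^2$, or $\kappa\to0$ and $q\le s^2$. Since $\|F\|_{op}^2=o(\mathcal I)$, the first sum is asymptotically normal and the second is $\mathcal I\{1+o_p(1)\}$. □

PROOF OF PROPOSITION 5.1. For (a) with $N\to\infty$, the proof of Theorem 4.2(a) gives

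$$LR(\rho)=Z^2+(\mu+\zeta)_-^2-\frac{(\mu+\zeta-\xi Z)_-^2}{1+\xi^2}+o_p(1).$$

This is $Z^2+o_p(1)$ if $\omega=0$ or $\nu=\infty$. For fixed $N$ we have $T\to\infty$, so $\hat\alpha_0\to_p1$ and $\hat\phi_{\hat\delta}-\hat\phi_0\to_p0$. Then (2.2), (A.8) and (A.13) give $LR(\rho)=S^2/\mathcal I+o_p(1)$.

For (b), let $G^{(j)}$ be an orthonormal basis of the span of $a$ and $b$. Drop the nonnegative term $N\psi(\hat\phi_\delta)$ from (A.6), and let $G_\delta$ range over that span. This gives

$$LR(\rho)\le\frac N2\sum_j\{\operatorname{tr}(G^{(j)}W)\}^2+\zeta^2+o_p(1).$$

By (A.12) and the two facts about normal errors, every subsequential limit of the right side is a sum of at most three squares of independent centered normals with variances at most one. This proves the coverage claim. The confidence set lies in $\rho+\mathcal D$ with $C_0=c_p/2$, so Lemma A.4 bounds its diameter. □
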